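\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\pared}{\partial^*}
\newcommand{\cc}{\subset\subset}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the structure of Cheeger $N$-clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Cheeger $N$-cluster of a bounded open set is a family of $N$ disjoint subsets
minimizing the sum of the ratios between perimeter and volume. We give a short
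proof of Caroccia's theorems on the regularity, the singular set and the planar
structure of these clusters. Regularity is reduced to the classical theory by
subtracting the chambers from a competitor one at a time, with no analysis of
their interfaces. The planar description follows from one first variation
identity. The same identity shows that interior chambers are indecomposable in
every dimension up to seven.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^n$ be a nonempty bounded open set. An \emph{$N$-cluster} of
$\Om$ is a family $\E=(E_1,\dots,E_N)$ of sets of finite perimeter, called
\emph{chambers}, such that
\[
|E_i|>0,\qquad |E_i\setminus\Om|=0,\qquad |E_i\cap E_j|=0\quad\text{for }i\ne j.
\]
Writing $P$ for the perimeter, the \emph{$N$-Cheeger constant} of $\Om$ is
\begin{equation}\label{HN}
H_N(\Om)=\inf\Big\{\sum_{i=1}^N\frac{P(E_i)}{|E_i|}\ \Big|\
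\E\text{ is an $N$-cluster of }\Om\Big\},
\end{equation}
and the minimizers are the \emph{Cheeger $N$-clusters} of $\Om$. Caroccia
\cite{Car17} introduced this problem as the case $p=1$ of the optimal partition
problem for the first eigenvalue of the $p$-Laplacian, which for $p=2$ is the
subject of the honeycomb conjecture in \cite{CL07}. His main result consists of
three theorems \cite[Theorems 2.1, 2.3 and 2.7]{Car17}, and we give a shorter
proof of all three. Informally they read as follows.

\medskip
\noindent Theorems \ref{main1}, \ref{main2} and \ref{main3}.
\textit{Inside $\Om$ each chamber has $C^{1,\alpha}$ boundary off a set of
dimension at most $n-8$, and it is tangent to $\Om$ wherever it touches
$\pared\Om$. If $2\le n\le7$ and $\Om$ is connected and of class $C^1$, each
chamber borders the uncovered part of $\Om$, which is singular exactly at the
cusps between two chambers. In the plane the cusps are finitely many, the
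interfaces are arcs of explicit curvature, and interior chambers are
indecomposable.}
\medskip

The central point is that each chamber almost minimizes the perimeter, although
the other chambers obstruct its variations. In \cite{Car17}, following an idea
of Barozzi and Massari \cite{BM82}, the union of the other chambers is regarded
as an obstacle and its mean curvature is bounded from above. This requires a
formula for the reduced boundary of a union, a description of how the
interfaces change when the union is cut, and a restriction to balls too small to
contain a chamber. The later treatments that we know, by Bobkov and Parini
\cite[Section 3]{BP18}, Bucur and Fragal\`a \cite[Section 2]{BF19} and Saracco
and Stefani \cite[Section 3]{SS24}, adapt or invoke that argument.

We keep the obstacle idea but apply it to a single chamber, where it amounts to
the one-line inequality
\[
P(F\setminus E_j)\le P(F)+\frac{P(E_j)}{|E_j|}\,|F\cap E_j|.
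\]
Since $F$ is arbitrary the inequality can be iterated, and none of the three
ingredients above is needed. The outcome, Proposition \ref{key}, compares a
chamber with \emph{every} subset of $\Om$, so the other chambers also disappear
from the analysis at $\pa\Om$. In the plane we compute the curvatures first. The
finiteness of the singular set then follows from convexity, and
indecomposability from a dilation. This replaces the two auxiliary results
\cite[Lemmas 5.1 and 5.2]{Car17}.

Besides the basic theory of sets of finite perimeter \cite{Mag12}, we quote two
classical results on perimeter minimizers, Theorems \ref{classical} and
\ref{halfspace}. No result on Cheeger sets or Cheeger clusters is assumed. Two
clauses in \cite{Car17} are false as literally stated: one concerns $n=1$, the
other the number of free arcs ending on $\pa\Om$. We prove their corrected
forms and give counterexamples in Remarks \ref{dimone} and \ref{manyarcs}.

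Section \ref{statements} contains the precise statements. They are proved, in
order, in Sections \ref{secreg}, \ref{secsing} and \ref{secplane}.

\section{Definitions and regularity theorems}\label{statements}

We denote by $\pared E$ the reduced boundary of $E$, by $\nu_E$ its outer normal
and by $E^{(0)}$ the set of points where $E$ has density zero. For a Cheeger
$N$-cluster $\E$ we put
\[
h_i=\frac{P(E_i)}{|E_i|},\qquad i=1,\dots,N.
\]
By \eqref{one} below, $h_i$ is the Cheeger constant of $E_i$. We always
represent a chamber by the closed set
\begin{equation}\label{rep}
\{x\in\R^n \mid |E_i\cap B_r(x)|>0\text{ for all }r>0\}.
\end{equation}
Lemma \ref{density} shows that this changes $E_i$ by a null set. With this
choice $\pa E_i$ is, as usual, the set of points $x$ such that
$0<|E_i\cap B_r(x)|<|B_r|$ for all $r>0$. The \emph{external chamber} is the
open set $E_0=\Om\setminus\bigcup_{i=1}^NE_i$; the word ``chamber'' alone refers
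to $E_1,\dots,E_N$. Finally, set
\[
\Sigma(E_i;\Om)=\Om\cap(\pa E_i\setminus\pared E_i),\qquad i=0,\dots,N.
\]

\begin{theorem}\label{main1}
Let $n\ge1$ and $N\ge2$, and let $\E$ be a Cheeger $N$-cluster of a bounded open
set $\Om\subset\R^n$ of finite perimeter. For $i=1,\dots,N$:
\begin{itemize}
\item[(i)] $\Om\cap\pared E_i$ is a hypersurface of class $C^{1,\alpha}$ for all
$\alpha\in(0,1)$, relatively open in $\Om\cap\pa E_i$, and
$\Ha^{n-1}(\Sigma(E_i;\Om))=0$;
\item[(ii)] if $x\in\pared\Om\cap\pa E_i$, then $x\in\pared E_i$ and
$\nu_{E_i}(x)=\nu_\Om(x)$;
\item[(iii)] $\Sigma(E_i;\Om)$ is empty for $n\le7$, discrete for $n=8$, and
$\Ha^s$-negligible for $n\ge9$ and $s>n-8$.
\end{itemize}
\end{theorem}

\subsection{The singular set}
For $n\le7$ the only singular points in $\Om$ are thus those of $E_0$. We
abbreviate $\Sigma=\Sigma(E_0;\Om)$.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, assume that $n\le7$ and that $\Om$ is
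connected with $C^1$ boundary. Then:
\begin{itemize}
\item[(i)] if $n\ge2$, then $E_0\ne\emptyset$ and
$\Ha^{n-1}(\pa E_0\cap\pa E_j)>0$ for $j=1,\dots,N$;
\item[(ii)] $\Sigma$ is compact, and
\[
\Sigma=\Om\cap\pa E_0\cap E_0^{(0)}
=\Om\cap\bigcup_{1\le j<k\le N}(\pa E_j\cap\pa E_k\cap\pa E_0).
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{dimone}
The statement in \cite{Car17} allows $n=1$ in (i), but this case must be
excluded. For $\Om=(0,1)$ the sum in \eqref{HN} is at least
$\sum_i2/|E_i|\ge2N^2$. Equality holds for $N$ intervals of length $1/N$, and
then $E_0=\emptyset$. Assertion (ii) is written with the intersection with $\Om$
made explicit, as in \cite[Proposition 4.5]{Car17}.
\end{remark}

\subsection{The planar case}
For distinct $j,k\in\{0,\dots,N\}$ define the interface
\[
I_{j,k}=(\Om\cap\pa E_j\cap\pa E_k)\setminus\Sigma.
\]
Curvature is signed so that a disk has positive curvature.

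\begin{theorem}\label{main3}
In the setting of Theorem \ref{main2}, let $n=2$. Then:
\begin{itemize}
\item[(i)] $\Sigma$ is finite.
\item[(ii)] Each $I_{j,k}$ is relatively open in $\pa E_j$ and in $\pa E_k$.
Along it $E_j$ has constant curvature $C_{j,k}=-C_{k,j}$, where
\begin{equation}\label{curv}
C_{j,0}=h_j,\qquad
C_{j,k}=\frac{|E_k|h_j-|E_j|h_k}{|E_j|+|E_k|}\qquad\text{for }j,k\ge1.
\end{equation}
For $j,k\ge1$ the set $I_{j,k}$ is a finite union of segments and circular arcs.
The set $I_{j,0}$ is a union of circular arcs, all but finitely many of which
have both endpoints on $\pa\Om$. In particular this union is finite if
$E_j\cc\Om$.
\item[(iii)] Every chamber $E_j\cc\Om$ is indecomposable: it has no partition
into sets $A,B$ of positive measure with $P(E_j)=P(A)+P(B)$.
\end{itemize}
Assertion \textup{(iii)} holds more generally for $2\le n\le7$.
\end{theorem}

In \cite{Car17} the union $I_{j,0}$ is said to be always finite. Remark
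\ref{manyarcs} shows that the exception made in (ii) is necessary.

\section{Existence and regularity}\label{secreg}

\subsection{Technical tools}
For sets $A,B$ of locally finite perimeter and $W$ open we have
\cite[Lemma 12.22]{Mag12}
\begin{equation}\label{sub}
P(A\cap B;W)+P(A\cup B;W)\le P(A;W)+P(B;W).
\end{equation}
Replacing $B$ by its complement gives
\begin{equation}\label{diff}
P(A\setminus B)+P(B\setminus A)\le P(A)+P(B).
\end{equation}

The following is the regularity theorem for almost minimizers
\cite[Theorems 21.8 and 28.1]{Mag12}. The full range of $\alpha$ comes from the
boundedness of the mean curvature and elliptic regularity; see for instance
\cite[Theorem 2.6]{FM23}.

\begin{theorem}\label{classical}
Let $n\ge2$ and $\Lambda>0$, and let $E$ be a set of finite perimeter with
$\pa E=\operatorname{spt}|D\chi_E|$. Assume that
$P(E)\le P(F)+\Lambda|E\Delta F|$ whenever $E\Delta F\cc\Om$. Then $E$ has the
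properties \textup{(i)} and \textup{(iii)} listed in Theorem \ref{main1}.
\end{theorem}

At $\pa\Om$ we use the half-space theorem \cite[Theorem 17.4]{Giu84}.

\begin{theorem}\label{halfspace}
Let $G\subset\R^n$ have positive measure and minimize the perimeter with respect
to compactly supported perturbations. If $G$ lies in a half-space, then it is a
half-space up to a null set.
\end{theorem}

Existence is obtained by the direct method, which we shall need in this form.

\begin{lemma}\label{compact}
Every minimizing sequence for \eqref{HN} has a subsequence converging in $L^1$
to a Cheeger $N$-cluster.
\end{lemma}

\begin{proof}
The ratios are bounded along the sequence. Hence the perimeters are bounded and,
by the isoperimetric inequality, the volumes stay away from zero. Compactness in
$BV$ and lower semicontinuity of the perimeter give the claim.
\end{proof}

From now on $\E$ is a Cheeger $N$-cluster of $\Om$. Replacing the single chamber
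$E_i$ by a set $G$ shows that
\begin{equation}\label{one}
P(G)\ge h_i|G|\qquad\text{whenever }
G\subset\Om\setminus\bigcup_{j\ne 0,i}E_j\text{ up to a null set.}
\end{equation}
This applies in particular to every $G\subset E_i$, and it yields the usual
density estimate.

\begin{lemma}\label{density}
If $x$ belongs to the set \eqref{rep}, then
\[
|E_i\cap B_r(x)|\ge4^{-n}|B_r|\qquad\text{for }0<r\le \frac{n}{2H_N(\Om)}.
\]
Consequently the set \eqref{rep} differs from $E_i$ by a null set.
\end{lemma}

\begin{proof}
Let $B_r=B_r(x)$, $\omega_n=|B_1|$ and $m(r)=|E_i\cap B_r|>0$. By \eqref{one},
$P(E_i\setminus B_r)\ge P(E_i)-h_im$. Thus, for almost every $r$,
\[
n\omega_n^{1/n}m^{1-1/n}\le P(E_i\cap B_r)
=2m'+P(E_i)-P(E_i\setminus B_r)\le 2m'+h_im.
\]
For $r\le n/(2H_N(\Om))$ the term $h_im$ is at most half of the left-hand side.
So $(m^{1/n})'\ge\omega_n^{1/n}/4$, and we integrate. The last claim follows
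from the Lebesgue density theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proposition}\label{key}
Let $\Lambda=\max_jh_j$. For $i=1,\dots,N$ and every set $F$ of finite perimeter
with $|F\setminus\Om|=0$,
\[
P(E_i)\le P(F)+\Lambda|E_i\Delta F|.
\]
\end{proposition}

\begin{proof}
For any set $A$ of finite perimeter and any chamber $E_j$, \eqref{diff} and
\eqref{one} give
\[
P(A\setminus E_j)-P(A)\le P(E_j)-P(E_j\setminus A)
\le h_j|E_j|-h_j|E_j\setminus A|=h_j|A\cap E_j|.
\]
Subtract from $F$ the chambers $E_j$ with $j\ne i$, one after the other, and
call $G$ what is left. We apply \eqref{one} to $G$, and the inequality above to
each subtraction:
\[
h_i|F\cap E_i|\le h_i|G|\le P(G)\le P(F)+\sum_{j\ne0,i}h_j|F\cap E_j|
\le P(F)+\Lambda|F\setminus E_i|.
\]
The left-hand side equals $P(E_i)-h_i|E_i\setminus F|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
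For $n=1$ all the sets involved are equivalent to finite unions of intervals,
and the theorem is immediate. For $n\ge2$, assertions (i) and (iii) follow from
Proposition \ref{key} and Theorem \ref{classical}.

Proposition \ref{key} also reduces (ii) to a statement about one almost
minimizer confined to $\Om$, known as the weak Young's law; see Leonardi and
Pratelli \cite[Appendix A]{LP16} and Leonardi and Saracco \cite{LS18}. We
include a version of their blow-up argument. Write $E=E_i$, assume $x=0$, and
let $\Pi=\{z\mid z\cdot\nu_\Om(0)<0\}$.

\smallskip
\textit{Step one: the constraint is negligible at small scales.}
Let $F\Delta E\cc B_r$. Then $F\cup\Om$ and $\Om$ agree almost everywhere
outside a compact subset of $B_r$, so
\[
P(F\cup\Om;B_r)\ge|D\chi_{F\cup\Om}(B_r)|=|D\chi_\Om(B_r)|.
\]
Apply Proposition \ref{key} to $F\cap\Om$, and then \eqref{sub}:
\begin{equation}\label{almost}
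P(E;B_r)-P(F;B_r)\le P(\Om;B_r)-|D\chi_\Om(B_r)|+\Lambda|B_r|.
\end{equation}
The right-hand side does not depend on $F$, and it is $o(r^{n-1})$ because
$0\in\pared\Om$.

\smallskip
\textit{Step two: blow-up.}
Let $r_k\to0$ and $G_k=E/r_k$. The choice $F=E\setminus B_{r/2}$ in
\eqref{almost} gives $P(E;B_{r/2})=O(r^{n-1})$. Along a subsequence, therefore,
$G_k\to G$ in $L^1_{\rm loc}$ and $\Ha^{n-1}((G_k\Delta G)\cap\pa B_R)\to0$ for
almost every $R$. Given $F\Delta G\cc B_R$, we compare $G_k$ with
$(F\cap B_R)\cup(G_k\setminus B_R)$ in $B_{2R}$, using the rescaled form of
\eqref{almost}. For almost every $R$ this yields
\begin{equation}\label{limit}
P(G;B_R)\le\liminf_kP(G_k;B_R)\le\limsup_kP(G_k;B_R)\le P(F;B_R).
\end{equation}
Hence $G$ minimizes the perimeter. It lies in $\Pi$, since $\Om/r_k\to\Pi$, and
by Lemma \ref{density} it has positive measure in every ball centered at $0$.
Theorem \ref{halfspace} forces $G=\Pi$.

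Taking $F=\Pi$ in \eqref{limit} gives $P(G_k;B_R)\to P(\Pi;B_R)$ for almost
every $R$, and then for every $R$ by monotonicity. So $\chi_{G_k}\to\chi_\Pi$
strictly in $BV(B_1)$, and
\[
\frac{-D\chi_E(B_{r_k})}{P(E;B_{r_k})}=\frac{-D\chi_{G_k}(B_1)}{P(G_k;B_1)}
\longrightarrow\frac{-D\chi_\Pi(B_1)}{P(\Pi;B_1)}=\nu_\Om(0).
\]
Every sequence $r_k\to0$ has such a subsequence. Therefore $0\in\pared E$ and
$\nu_E(0)=\nu_\Om(0)$.
\end{proof}

\section{The singular set in low dimension}\label{secsing}

In this section and the next, the hypotheses of Theorem \ref{main2} are in
force.

\subsection{A technical lemma}
By Theorem \ref{main1}, $\pa E_i=\pared E_i$ for every chamber. Thus each of the
closed sets $E_1,\dots,E_N,\R^n\setminus\Om$ has density $1$ at its interior
points and density $1/2$ at its boundary points.

\begin{lemma}\label{contact}
For distinct $j,k\ge1$, the set $E_j\cap E_k$ equals $\pa E_j\cap\pa E_k$, is a
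compact subset of $\Om$, and meets no third chamber. If $n\ge2$, each of its
points has, in suitable coordinates $z=(z',z_n)$, a neighborhood
$Q=D\times(-\rho,\rho)\subset\Om$ which meets no third chamber and in which
\begin{equation}\label{graphs}
E_j=\{z_n\le f(z')\},\qquad E_k=\{z_n\ge g(z')\},\qquad
E_0=\{f(z')<z_n<g(z')\}.
\end{equation}
Here $D\subset\R^{n-1}$ is an open ball and $f\le g$ are $C^1$ functions from
$D$ to $(-\rho,\rho)$.
\end{lemma}

\begin{proof}
The densities of the $N+1$ closed sets above add up to at most $1$. So a point
lies in at most two of them, and if it lies in two it is a boundary point of
both. At a point of $E_j\cap E_k$ the two blow-ups are disjoint half-spaces, so
the normals are opposite. Both boundaries are then $C^1$ graphs over the common
tangent plane, which gives \eqref{graphs}.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
For $j\ge1$ let $\Gamma_j$ be the set of points of $\Om\cap\pa E_j$ which belong
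to no other chamber. Near such a point $E_0$ is the complement of $E_j$. Hence
$\Gamma_j\subset\pared E_0$, and $\Gamma_j$ is relatively open in both $\pa E_j$
and $\pa E_0$.

\begin{proof}[Proof of \textup{(ii)}]
A point $x\in\Om\cap\pa E_0$ lies in one or two chambers. In the first case it
belongs to some $\Gamma_j$, so $x\in\pared E_0$ and $E_0$ has density $1/2$ at
$x$. In the second case $E_0$ has density $0$ at $x$, so $x\notin\pared E_0$.
This proves both equalities. It also shows that
$\Sigma=\pa E_0\cap\bigcup_{1\le j<k}(E_j\cap E_k)$ is compact, and that
$I_{j,0}=\Gamma_j$.
\end{proof}

For (i) we slide an interface until it touches another part of the boundary, an
idea taken from \cite[Proposition 4.4]{Car17}. We move the whole contact set of
two chambers by one explicit map, so that no cases need to be distinguished
according to what it encloses.

\begin{proof}[Proof of \textup{(i)}]
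Since $\Gamma_j\subset\pa E_0$ is an open subset of a hypersurface, it suffices
to show that $\Gamma_j\ne\emptyset$. Suppose the contrary.

As $\Om$ is connected and $N\ge2$, the set $\Om\cap\pa E_j$ is not empty. So
$S=E_j\cap E_k\ne\emptyset$ for some other chamber $E_k$. Around each point of
$S$ we have $f=g$ in \eqref{graphs}, because $\Gamma_j=\emptyset$. Thus $S$ is a
compact oriented $C^1$ hypersurface without boundary, lying in the interior of
$U=E_j\cup E_k$. Near any point of $U\setminus S$ the set $U$ coincides with one
of the two chambers. Hence $\pa U=(\pa E_j\cup\pa E_k)\setminus S$, and $U$ has
density $1/2$ at every point of $\pa U$.

Choose $x\in S$ and $y\in\pa U$ at minimal distance, and for $0\le t<1$ put
\[
v=y-x,\qquad
\varphi(z)=\min\Big\{1,\frac{\dist(z,\R^n\setminus U)}{|v|}\Big\},\qquad
\Phi_t(z)=z+t\varphi(z)v.
\]
The map $\Phi_t$ is the identity plus a contraction, so it is a bi-Lipschitz
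homeomorphism of $\R^n$. It fixes $\pa U$ and $\R^n\setminus U$ pointwise, hence
preserves $U$, and it translates $S$ by $tv$. For $A\in\{E_j,E_k\}$ we get
$\pa\Phi_t(A)=(S+tv)\cup(\pa A\setminus S)$, and so
\[
P(\Phi_t(A))\le\Ha^{n-1}(\pa\Phi_t(A))\le\Ha^{n-1}(\pa A)=P(A).
\]
Moreover $\det D\Phi_t=1+t\dive(\varphi v)>0$ almost everywhere, whence
\[
|\Phi_t(A)|-|A|=t\int_A\dive(\varphi v)\dd z
=t\int_Sv\cdot\nu_A\dd\Ha^{n-1}=0.
\]
The last equality is Stokes' theorem on $S$, and this is where $n\ge2$ is used.

Replacing $E_j,E_k$ by their images under $\Phi_t$ therefore gives a Cheeger
$N$-cluster. Both images have positive measure in every ball centered at $x+tv$,
so the estimate of Lemma \ref{density} holds for them at that point, uniformly
in $t$. Let $t\to1$ along a sequence given by Lemma \ref{compact}. The estimate
passes to the limit, and we obtain a Cheeger $N$-cluster with two chambers which
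lie in $U$ and contain $y$. Each has density $1/2$ at $y$ by Lemma
\ref{contact}. Then $U$ has density $1$ at $y\in\pa U$, a contradiction.
\end{proof}

\section{The planar case}\label{secplane}

\subsection{The first variation}
Let $X\in C_c^\infty(\Om;\R^n)$. For a bounded set $A$ of finite perimeter and
positive measure, write $A_t=(\mathrm{id}+tX)(A)$. The first variation formulas
for perimeter and volume \cite[Chapter 17]{Mag12} give
\[
\delta_A(X):=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\frac{P(A_t)}{|A_t|}
=\frac1{|A|}\int_{\pared A}
\Big(\dive_\tau X-\frac{P(A)}{|A|}\,X\cdot\nu_A\Big)\dd\Ha^{n-1},
\]
where $\dive_\tau$ is the tangential divergence. For small $|t|$ the map
$\mathrm{id}+tX$ is a diffeomorphism of $\Om$. So every Cheeger $N$-cluster
satisfies
\begin{equation}\label{stat}
\sum_{i=1}^N\delta_{E_i}(X)=0.
\end{equation}

\subsection{Proof of Theorem \ref{main3}}
Step one below is the computation of \cite[Proposition 5.5]{Car17}, carried out
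in weak form. Step two uses the fact that two free arcs bend away from each
other. This is noted in \cite[Section 2.2]{BF19} as a consequence of the
structure theorem, whereas here it serves to prove it.

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
\textit{Step one: curvatures.}
Let $j,k\ge1$. We already know that $I_{j,0}=\Gamma_j$ is relatively open in
$\pa E_j$ and $\pa E_0$. If $X$ is supported near one of its points, then
\eqref{stat} reads $\delta_{E_j}(X)=0$. This says that $E_j$ has distributional
curvature $h_j$ there.

A point of $I_{j,k}$ is not in the closure of $E_0$, by Theorem
\ref{main2}(ii). So $f=g$ near it in \eqref{graphs}, and $I_{j,k}$ is relatively
open in $\pa E_j$ and $\pa E_k$. For $X$ supported near that point, \eqref{stat}
reads
\[
\Big(\frac1{|E_j|}+\frac1{|E_k|}\Big)\int_{\pa E_j}\dive_\tau X\dd\Ha^1
=\Big(\frac{h_j}{|E_j|}-\frac{h_k}{|E_k|}\Big)
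\int_{\pa E_j}X\cdot\nu_{E_j}\dd\Ha^1.
\]
This proves \eqref{curv}. The two sides of any interface have opposite normals,
hence opposite curvatures. Finally, a $C^1$ subgraph $\{z_2\le f(z_1)\}$ with
constant distributional curvature $C$ satisfies
\[
\Big(\frac{f'}{\sqrt{1+(f')^2}}\Big)'=-C
\]
in the sense of distributions. So the graph is a segment or a circular arc, and
$f$ is concave if $C>0$.

\smallskip
\textit{Step two: finiteness.}
Take a rectangle $Q$ as in Lemma \ref{contact}. Over a component of $\{f<g\}$
the two graphs lie in $\Gamma_j$ and $\Gamma_k$, so there $f$ is concave and $g$
is convex. The positive convex function $g-f$ cannot vanish at both ends of the
component. Consequently $J=\{f=g\}$ is an interval, possibly a single point.

Now $\Sigma\cap Q$ lies over the endpoints of $J$, so it has at most two points.
Also $I_{j,k}\cap Q$ is the graph of $f$ over the interior of $J$, so it is
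empty or a single segment or arc. Finitely many rectangles cover the compact
sets $E_j\cap E_k$. Hence $\Sigma$ is finite, and each $I_{j,k}$ with $j,k\ge1$
is a finite union of segments and arcs.

A component of $\Gamma_j$ is either a circle of radius $1/h_j$ or an arc with
endpoints in $\Sigma\cup\pa\Om$. There are finitely many circles, because
$P(E_j)<\infty$. At most two arcs end at a given point of $\Sigma$, because
$\pa E_j$ is a $C^1$ curve there. All the remaining arcs have both endpoints on
$\pa\Om$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)} for $2\le n\le7$]
Say $E_1\cc\Om$. Suppose that $E_1$ is the union of two disjoint nonempty
compact sets $A$ and $B$. They have positive measure by \eqref{rep}, and
$P(A)+P(B)=h_1(|A|+|B|)$. By \eqref{one}, both have ratio exactly $h_1$. Thus,
as in \cite[Proposition 5.6]{Car17}, both $(A,E_2,\dots,E_N)$ and
$(B,E_2,\dots,E_N)$ are Cheeger $N$-clusters. Subtracting the two identities
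\eqref{stat} we find
\[
\delta_A(X)=\delta_B(X)\qquad\text{for all }X\in C_c^\infty(\Om;\R^n).
\]
Choose $X(z)=z$ near $A$ and $X=0$ near $B$. Then $A_t=(1+t)A$ has ratio
$h_1/(1+t)$, so $\delta_A(X)=-h_1$, while $\delta_B(X)=0$. This contradiction
shows that $E_1$ is connected. Being a $C^1$ manifold with boundary, it has
connected interior.

Let now $E_1=A\cup B$ be a measurable partition with $P(E_1)=P(A)+P(B)$. The
inequality $|D\chi_{E_1}|\le|D\chi_A|+|D\chi_B|$ between measures is an
equality, because the total masses agree. So $D\chi_A=0$ in the interior of
$E_1$, and $\chi_A$ is almost everywhere constant there. Hence $|A|=0$ or
$|B|=0$.
\end{proof}

\begin{remark}\label{manyarcs}
The set $I_{1,0}$ can have infinitely many components. The construction is the
one sketched in \cite[Remark 2.9]{Car17} for singular points on $\pa\Om$. Start
from any $\Om$ and $\E$ as in Theorem \ref{main3}. In a small rectangle
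$Q\cc\Om$ centered at a point of $\Gamma_1$, taken as the origin, we have
$E_1=\{z_2\le f(z_1)\}$ and $E_0=\{z_2>f(z_1)\}$ with $f$ smooth. Let
$\eta\ge0$ be a smooth function vanishing exactly at $0$ and at the points
$1/m$, for all sufficiently large integers $m$. Choose a smooth closed
topological disk $K\subset Q\cap\{z_2\ge(f+\eta)(z_1)\}$ whose boundary contains
the graph of $f+\eta$ over an interval containing all these zeros.

The set $\Om'=\Om\setminus K$ is open, bounded and connected, with $C^1$
boundary. It is contained in $\Om$ and contains the chambers up to null sets, so
$\E$ is a Cheeger $N$-cluster of $\Om'$. Relative to $\Om'$, the graph of $f$
over $(\frac1{m+1},\frac1m)$ is a component of $I_{1,0}$ for every large $m$.
\end{remark}

\end{document}
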